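\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\eee}{\mathrm e}
\newcommand{\ud}{\mathrm{\,d}}
\newcommand{\dd}[1]{\frac{\mathrm d}{\mathrm d #1}}

\title[Logarithmic separation of unstable two-solitons]{A short proof of the logarithmic separation \\ of unstable two-solitons for generalized \\ Korteweg-de Vries equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of $\partial_t u = -\partial_x(\partial_x^2 u + f(u))$ which converge in $H^1$ to a superposition of two separating solitons with the same speed $v$. Jendrej proved that, if the $L^2$ norm of the soliton has a negative derivative with respect to the speed, then the two solitons have the same sign and their distance is $\frac{2}{\sqrt v}\log(\kappa t) + o(1)$. We give a short proof of this theorem under the same hypotheses. The stable and unstable eigenfunctions of the linearized flow are not used. Instead, the error term is bounded by means of an elementary fact: modulo translations, a nonzero solution of the linearized equation which is bounded for all times has positive energy.
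\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
This paper concerns the generalized Korteweg-de Vries equation
\begin{equation}
\label{eq:kdv}\tag{gKdV}
\partial_t u = -\partial_x\big(\partial_x^2 u + f(u)\big), \qquad x \in \bR.
\end{equation}
The nonlinearity $f \in C^3(\bR)$ is odd, convex on $[0,\infty)$, not identically zero, and satisfies $f'(0) = 0$. Let $F(s) := \int_0^s f$. By a \emph{solution} we mean a function $u \in C([T_0,\infty); H^1(\bR))$ which satisfies \eqref{eq:kdv} in the sense of distributions and conserves the momentum and the energy,
\[
M(u) := \int_\bR u^2 \ud x, \qquad E(u) := \int_\bR \Big(\frac 12 (\partial_x u)^2 - F(u)\Big)\ud x.
\]
These are the only properties of the $H^1$ solutions of Kenig, Ponce and Vega \cite{KPV93} that we need.

Let $0 < v < v_* := \lim_{s\to\infty} f(s)/s$. Since $f(s)/s$ is nondecreasing for $s > 0$, the function $F(s) - \frac v2 s^2$ has a first positive zero, at which its derivative is positive. Under this condition, by Berestycki and Lions \cite[Section 6]{BL83}, the nonzero $H^1$ solutions of
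\begin{equation}
\label{eq:Qv}
-\partial_x^2 w + vw = f(w)
\end{equation}
are the translates of $\pm Q_v$, where $Q_v$ is positive, even and decreasing on $(0,\infty)$. The solutions $\pm Q_v(x - vt - x_0)$ of \eqref{eq:kdv} are the \emph{solitons}. We write $\wt Q_v := \partial_v Q_v$. If $\int Q_v \wt Q_v \ud x < 0$, which for $f(u) = |u|^{m-1}u$ means $m > 5$, then the soliton is unstable by Bona, Souganidis and Strauss \cite{BSS87}, and the linearized flow has a growing mode by Pego and Weinstein \cite{PW92}.

Solutions converging to a sum of solitons with distinct speeds were constructed and classified by Martel \cite{Martel05}, C\^ote, Martel and Merle \cite{CMM11} and Combet \cite{Combet11}. For equal speeds, the relative motion is driven by the interaction between the solitons. Two-solitons at logarithmic distance were found by Wadati and Ohkuma \cite{WO82} for the mKdV equation and by Nguyen \cite{Nguyen17} for subcritical and supercritical powers. For the critical power, Lan and Yuan \cite{LY26} recently constructed three-solitons at logarithmic distances. Jendrej \cite{J25} showed that, for two unstable solitons, no other law of separation is possible. His method was later applied to kinks \cite{JKL22, JL23}, for which the Hessian of the energy has no negative direction. To our knowledge, \cite{J25} contains the only proof of the result for \eqref{eq:kdv}.

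\subsection{Formal prediction of the distance}
The following heuristic is not used in the proofs. Take the limit speed equal to $1$, and let $Q_1(x) \sim k_0\eee^{-|x|}$ and $\mu := -\int Q_1\wt Q_1\ud x > 0$. Consider two solitons at distance $q$, with relative sign $\sigma$. Through their tails, the quantity $\frac 12 M$ passes from the left soliton to the right one at the rate $2\sigma k_0^2\eee^{-q}$. Since $\frac 12 \partial_v M(Q_v) = -\mu$ at $v = 1$, we expect
\[
q'' = -2\sigma\kappa^2\eee^{-q}, \qquad \kappa^2 := 2k_0^2/\mu.
\]
If $q \to \infty$ and $q' \to 0$, then $(q')^2 = 4\sigma\kappa^2\eee^{-q}$. This forces $\sigma = 1$ and $(\eee^{q/2})' = \kappa$.

\subsection{Statement of the result}
We give a new proof of the main theorem of \cite{J25}.
\begin{theorem}[Jendrej]
\label{thm:main}
Let $v \in (0, v_*)$ satisfy $\int_\bR Q_v\wt Q_v\ud x < 0$. Let $u$ be a solution of \eqref{eq:kdv} on $[T_0,\infty)$, and assume that for some $\sigma \in \{-1, 1\}$ and some continuous functions $x_1, x_2$,
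\begin{equation}
\label{eq:hyp}
\lim_{t\to\infty}\big\|u(t) - Q_v(\cdot - x_1(t)) - \sigma Q_v(\cdot - x_2(t))\big\|_{H^1} = 0, \qquad \lim_{t\to\infty}\big(x_2(t) - x_1(t)\big) = \infty.
\end{equation}
Then $\sigma = 1$ and
\[
\lim_{t\to\infty}\Big(x_2(t) - x_1(t) - \frac{2}{\sqrt v}\log(\kappa t)\Big) = 0,
\]
where
\[
\kappa := k_0\bigg(\frac{2v^{3/2}}{-\int_\bR Q_v\wt Q_v\ud x}\bigg)^{1/2}, \qquad k_0 := \lim_{x\to\infty}\eee^{\sqrt v x}Q_v(x) \in (0,\infty).
\]
\end{theorem}
\begin{remark}
The substitution $u(t,x) = \hat u(v^{3/2}t, v^{1/2}x)$ replaces $f$ by $f/v$ and the speed $v$ by $1$. It preserves $k_0$ and multiplies $\int Q_v\wt Q_v\ud x$ by $v^{3/2}$. It is therefore enough to treat $v = 1$, which we assume from now on.
\end{remark}

\subsection{Main elements of the proof}
Write $u$ as the sum of two solitons at distance $q$ and an error $\varepsilon$. The main difficulty is the bound
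\begin{equation}
\label{eq:key}
\|\varepsilon\|_{H^1} \lesssim \eee^{-q/2}.
\end{equation}
The conservation laws do not give it directly, because the linearized energy has a negative direction at each soliton. In \cite{J25}, it is derived from the eigenfunctions of \cite{PW92}, whose existence rests on the Evans function. That argument requires a localized coercivity estimate modulo the adjoint eigenfunctions, the equations of four hyperbolic modes, a comparison of their suprema over future times, and a proof that the distance is eventually monotone.

We use none of these steps. If \eqref{eq:key} fails, we normalize $\varepsilon$ at suitable times and take a weak limit around each soliton. This yields two solutions of the linearized equation, bounded on the \emph{whole} time axis and not both zero, whose energies have a nonpositive sum. But along a solution of nonpositive energy, a certain linear functional $a$ satisfies $|a| \lesssim |a'|$, and the only bounded $C^1$ function on $\bR$ with this property is $0$. The functional is a truncation of the one in \cite{BSS87}; see also \cite{GSS87, FHR17}. The idea of reducing a nonlinear estimate to a linear Liouville property by normalization comes from Martel and Merle \cite{MM01}. Their Liouville theorem is much deeper than ours and is not used.

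Once \eqref{eq:key} is known, we derive the same reduced system as in \cite{J25}. From that paper we take the correction of the positions and the use of a localized momentum, the latter being related to an idea of Rapha\"el and Szeftel \cite{RS11}. This part also becomes shorter. We localize the momentum of $u$ \emph{minus the left soliton}, so that the force follows from Kato's identity \cite{Kato83} and dominated convergence. L'H\^opital's rule then gives the sign and the rate together, and no sharp expansion of the interaction energy is needed.

Section~\ref{sec:linear} contains the linear analysis, and \eqref{eq:key} is proved in Section~\ref{sec:error}. The reduced system is derived in Section~\ref{sec:mod} and integrated in Section~\ref{sec:ode}. Apart from the description of the solutions of \eqref{eq:Qv} recalled above, only textbook results are assumed.

\subsection{Notation}
Integrals are over $\bR$ unless indicated otherwise. We denote by $\la\cdot,\cdot\ra$ the $L^2$ product and its extension to distributions, and $\|g\|_{H^1}^2 := \|g\|_{L^2}^2 + \|\partial_x g\|_{L^2}^2$. Both $a \lesssim b$ and $a = O(b)$ mean $|a| \leq Cb$, and $a \sim b$ means $a/b \to 1$. Estimates on functions of $t$ are meant for large $t$, and $o(\cdot)$ refers to $t \to \infty$. We set
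\[
Q := Q_1, \quad \wt Q := \wt Q_1, \quad L := -\partial_x^2 + 1 - f'(Q), \quad \mu := -\la Q, \wt Q\ra > 0,
\]
so that $\kappa^2 = 2k_0^2/\mu$.

\section{Analysis of the stationary and linearized equations}
\label{sec:linear}
\subsection{Asymptotic behavior of $Q$}
\begin{lemma}
\label{lem:Q}
We have $Q \in H^4$, $|\partial_x Q| \leq Q$, and $Q(x) \sim k_0\eee^{-|x|}$ as $|x| \to \infty$ for some $k_0 > 0$. Moreover,
\begin{equation}
\label{eq:2k0}
\int f'(Q)\,\partial_x Q\;\eee^{-x}\ud x = 2k_0.
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:Qv} gives the regularity and the identity $(\partial_x Q)^2 = Q^2 - 2F(Q)$. Since $0 \leq F(Q) \lesssim Q^3$, we get $|\partial_x Q| \leq Q$ and $\partial_x\log Q = -1 + O(Q)$ for $x > 0$. Hence $Q$ decays exponentially, and then $\log(\eee^x Q)$ has a finite limit as $x \to \infty$. The integrand in \eqref{eq:2k0} equals $-\partial_x\big((\partial_x Q + \partial_x^2 Q)\eee^{-x}\big)$, and $\partial_x Q \sim \partial_x^2 Q \sim k_0\eee^{x}$ as $x \to -\infty$.
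\end{proof}

\subsection{The negative direction of $L$}
The essential spectrum of $L$ is $[1,\infty)$, and $\partial_x Q \in \ker L$ vanishes exactly once. By Sturm's oscillation theorem, $\partial_x Q$ spans $\ker L$, and $L$ has exactly one negative eigenvalue, which is simple. Let $\chi$ be a corresponding eigenfunction with $\la L\chi, \chi\ra = -1$. On the space
\[
X_+ := \{g \in H^1 : \la \chi, g\ra = \la \partial_x Q, g\ra = 0\},
\]
the form $\la Lg, g\ra$ controls $\|g\|_{L^2}^2$, hence also $\|g\|_{H^1}^2 = \la Lg, g\ra + \int f'(Q)g^2\ud x$. Thus $|g|_L := \la Lg, g\ra^{1/2}$ is a Hilbert norm on $X_+$, equivalent to the $H^1$ norm.

Since $L$ is invertible on even functions, the Implicit Function Theorem gives a $C^1$ curve of even $H^2$ solutions of \eqref{eq:Qv} through $Q$. By uniqueness this curve is $v \mapsto Q_v$, so
\[
\wt Q \in H^2, \qquad L\wt Q = -Q.
\]
We also note that
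\begin{equation}
\label{eq:dense}
\{\partial_x Z : Z \in C_c^\infty(\bR)\}\ \text{ is dense in } H^1,
\end{equation}
because an element of $H^{-1}$ which annihilates this space is constant, hence zero.

\begin{lemma}
\label{lem:cone}
There exists $Y \in H^3$ with $\la Y, \partial_x Q\ra = 0$ such that, for $g \in H^1$,
\[
\la \partial_x Q, g\ra = 0\ \text{ and }\ \la Lg, g\ra \leq 0 \quad\Longrightarrow\quad \|g\|_{H^1} \lesssim |\la L\partial_x Y, g\ra|.
\]
\end{lemma}
\begin{proof}
The function $\zeta := \chi + \mu^{-1}\la \chi, Q\ra\wt Q$ satisfies $\la \zeta, Q\ra = 0$ and, since $\mu > 0$,
\[
\la L\zeta, \zeta\ra = -1 - \mu^{-1}\la \chi, Q\ra^2 < 0.
\]
Take $Z_n \in C_c^\infty$ with $\partial_x Z_n \to \zeta$ in $H^1$. Then $\la Z_n, \partial_x Q\ra \to -\la \zeta, Q\ra = 0$. Let $Y$ be $Z_n$ minus its orthogonal projection on $\partial_x Q$. For $n$ large, $\la L\partial_x Y, \partial_x Y\ra < 0$.

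Write $\partial_x Y = \alpha\chi + \beta\partial_x Q + \xi$ and $g = \gamma\chi + \eta$ with $\xi, \eta \in X_+$. Then $|\xi|_L < |\alpha|$ and $|\eta|_L \leq |\gamma|$, so
\[
|\la L\partial_x Y, g\ra| = |{-}\alpha\gamma + \la L\xi, \eta\ra| \geq (|\alpha| - |\xi|_L)|\gamma| \gtrsim \|g\|_{H^1}. \qedhere
\]
\end{proof}

\subsection{A Liouville property}
We consider the equation $\partial_s g = \partial_x Lg$ modulo multiples of $\partial_x Q$, in the weak form
\begin{equation}
\label{eq:lin}
\dd s\la Z, g(s)\ra = -\la L\partial_x Z, g(s)\ra \qquad\text{for all } Z \in H^3 \text{ such that } \la Z, \partial_x Q\ra = 0.
\end{equation}
\begin{proposition}
\label{prop:liouville}
Let $g : \bR \to H^1$ be a bounded, weakly continuous solution of \eqref{eq:lin} with $\la \partial_x Q, g(s)\ra = 0$ for all $s$. Then $\la Lg(s), g(s)\ra$ is equal to a constant $h$ for almost all $s$, and $h > 0$ unless $g \equiv 0$.
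\end{proposition}
\begin{proof}
Suppose first that $g \in C^1(\bR; H^1)$. By \eqref{eq:lin}, $\partial_s g = \partial_x Lg + \lambda(s)\partial_x Q$ for some $\lambda(s) \in \bR$. In particular $Lg(s) \in H^2$, and
\[
\dd s\la Lg, g\ra = 2\la Lg, \partial_x Lg\ra + 2\lambda\la g, L\partial_x Q\ra = 0.
\]
In general, the mollifications of $g$ in the variable $s$ are $C^1$ solutions of \eqref{eq:lin}. They converge to $g(s)$ in $H^1$ for almost all $s$, by the Lebesgue differentiation theorem. This proves the first claim.

Assume that $h \leq 0$. The function $a(s) := \la Y, g(s)\ra$ is bounded and of class $C^1$. By \eqref{eq:lin} and Lemma~\ref{lem:cone},
\begin{equation}
\label{eq:aa}
|a(s)| \lesssim \|g(s)\|_{H^1} \lesssim |a'(s)| \qquad\text{for almost all } s.
\end{equation}
By continuity, $|a'| \geq c|a|$ on $\bR$ for some $c > 0$. Suppose that $a(s_0) \neq 0$. Changing the signs of $a$ and $s$ if necessary, we can assume $a(s_0) > 0$ and $a'(s_0) > 0$. For $s \geq s_0$, as long as $a'$ stays positive, we have $a' \geq ca(s_0)$. Hence this inequality holds for all $s \geq s_0$, which is impossible since $a$ is bounded. Thus $a \equiv 0$, and $g \equiv 0$ by \eqref{eq:aa} and weak continuity.
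\end{proof}

\section{Size of the error near a two-soliton}
\label{sec:error}
Let $u$ be as in Theorem~\ref{thm:main}. We replace $u(t,x)$ by $u(t, x+t)$ and $x_k(t)$ by $x_k(t) - t$. Then \eqref{eq:hyp} is unchanged, and
\begin{equation}
\label{eq:frame}
\partial_t u = \partial_x\big({-}\partial_x^2 u + u - f(u)\big).
\end{equation}
In particular, $u$ is of class $C^1$ with values in $H^{-2}$.

\subsection{Choice of the position parameters}
Let $\sigma_1 := 1$ and $\sigma_2 := \sigma$. Given $y = (y_1, y_2) \in \bR^2$, we set
\[
R_k := \sigma_k Q(\cdot - y_k), \qquad \varepsilon := u - R_1 - R_2, \qquad \varepsilon_k := \sigma_k\,\varepsilon(\cdot + y_k).
\]
\begin{lemma}
\label{lem:orth}
There exist $T \geq \max(T_0, 0)$ and $y_1, y_2 \in C^1([T,\infty))$ such that $y_k - x_k \to 0$ and $\la \partial_x Q, \varepsilon_k\ra = 0$ for $k \in \{1, 2\}$.
\end{lemma}
\begin{proof}
The map $\Phi(t, y) := (\la \partial_x R_k, \varepsilon\ra)_{k=1,2}$ is of class $C^1$, and $\Phi(t, x_1(t), x_2(t)) \to 0$. On the closed disc of center $(x_1(t), x_2(t))$ and radius $\rho$, we have $\partial_y\Phi = \|\partial_x Q\|_{L^2}^2\mathrm{Id} + O(\rho) + o(1)$. For $\rho$ small and $t$ large, $y \mapsto y - \|\partial_x Q\|_{L^2}^{-2}\Phi(t, y)$ is thus a contraction of this disc, and its fixed point $y(t)$ is at distance $o(1)$ from the center. By uniqueness and the Implicit Function Theorem, $y$ is of class $C^1$.
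\end{proof}

We fix these parameters and define
\[
q := y_2 - y_1, \qquad z := \eee^{-q/2}, \qquad N := \|\varepsilon\|_{H^1} + z.
\]
Then $q \to \infty$ and $N \to 0$. Since $Q \lesssim \eee^{-|x|}$,
\begin{equation}
\label{eq:RR}
\|R_1R_2\|_{L^\infty} \lesssim z^2, \qquad \|R_1R_2\|_{L^1} + \|R_1R_2\|_{L^2} \lesssim qz^2 = o(z).
\end{equation}
The interaction is expressed through
\[
G(a, b) := f(a+b) - f(a) - f(b) = \int_0^a\!\!\int_0^b f''(s + \tau)\ud\tau\ud s.
\]
For bounded $a$ and $b$, this formula and its analogues for $f'$ and $F$ give
\begin{equation}
\label{eq:cross}
\begin{gathered}
|G(a,b)| + |f'(a+b) - f'(a) - f'(b)| \lesssim |ab|, \qquad |\partial_b G(a,b)| \lesssim |a|, \\
|F(a+b) - F(a) - F(b)| \lesssim |ab|(|a| + |b|).
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:test}
We have $|y_1'| + |y_2'| \lesssim N$. For every fixed $Z \in H^3$ and $k \in \{1, 2\}$,
\begin{equation}
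\label{eq:test}
\dd t\la Z, \varepsilon_k\ra = y_k'\la Z, \partial_x Q\ra - \la L\partial_x Z, \varepsilon_k\ra + o(N).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:frame} and \eqref{eq:Qv},
\[
\partial_t\varepsilon = y_1'\partial_x R_1 + y_2'\partial_x R_2 + \partial_x\big({-}\partial_x^2\varepsilon + \varepsilon - f'(R_1)\varepsilon - f'(R_2)\varepsilon - r\big),
\]
where $r := f(u) - f(R_1) - f(R_2) - f'(R_1)\varepsilon - f'(R_2)\varepsilon$. Taylor's formula and \eqref{eq:cross} give $|r| \lesssim |R_1R_2| + \varepsilon^2$, so $\|r\|_{L^2} = o(N)$. Let $Z_k := \sigma_k Z(\cdot - y_k)$ and $j := 3 - k$. Differentiating $\la Z, \varepsilon_k\ra = \la Z_k, \varepsilon\ra$ and recalling that $f'$ is even, we obtain the two main terms of \eqref{eq:test} and the remainder
\[
-y_k'\la \partial_x Z_k, \varepsilon\ra + y_j'\la Z_k, \partial_x R_j\ra + \la \partial_x Z_k, f'(R_j)\varepsilon + r\ra.
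\]
As $q \to \infty$, both $\la Z_k, \partial_x R_j\ra$ and $\|f'(R_j)\partial_x Z_k\|_{L^2}$ tend to $0$. The remainder is therefore $o(N + |y_1'| + |y_2'|)$. For $Z = \partial_x Q$ the left hand side of \eqref{eq:test} vanishes, so $|y_k'| \lesssim N + o(|y_1'| + |y_2'|)$ for $k \in \{1, 2\}$. Both claims follow.
\end{proof}

\subsection{Conservation laws}
\begin{lemma}
We have
\begin{gather}
\label{eq:mass}
\la Q, \varepsilon_1 + \varepsilon_2\ra = o(N), \\
\label{eq:energy}
\|\varepsilon\|_{H^1}^2 = \int f'(Q)\big(\varepsilon_1^2 + \varepsilon_2^2\big)\ud x + O(z^2) + o(N^2).
\end{gather}
\end{lemma}
\begin{proof}
Let $H(u) := E(u) + \frac 12 M(u) = \frac 12\|u\|_{H^1}^2 - \int F(u)\ud x$. Letting $t \to \infty$ in the conservation laws, we find $M(u) = 2M(Q)$ and $H(u) = 2H(Q)$. The first identity reads
\[
2\la Q, \varepsilon_1 + \varepsilon_2\ra + 2\la R_1, R_2\ra + \|\varepsilon\|_{L^2}^2 = 0,
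\]
which gives \eqref{eq:mass}. With $U := R_1 + R_2$, the second one becomes, by \eqref{eq:Qv} and Taylor's formula,
\begin{align*}
0 = {}&\int\big(f(R_1)R_2 - F(U) + F(R_1) + F(R_2)\big)\ud x - \la G(R_1, R_2), \varepsilon\ra \\
&+ \frac 12\|\varepsilon\|_{H^1}^2 - \frac 12\int f'(U)\varepsilon^2\ud x + O(N^3).
\end{align*}
We apply \eqref{eq:RR} and \eqref{eq:cross}. The first integrand is $O\big(z^2(|R_1| + |R_2|)\big)$, the linear term is $o(N^2)$, and $f'(U) = f'(R_1) + f'(R_2) + O(z^2)$ uniformly in $x$. This proves \eqref{eq:energy}.
\end{proof}

\subsection{The compactness argument}
\begin{proposition}
\label{prop:error}
We have $N \lesssim z$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:test}, $q' \to 0$. Hence $q = o(t)$, and $z(t+s)/z(t) \to 1$ locally uniformly in $s \in \bR$. For each integer $n \geq 1$, the positive continuous function $\eee^{-t/n}N(t)/z(t)$ thus tends to $0$, and attains its maximum on $[T,\infty)$ at some time $t_n$.

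Suppose that $N/z$ is unbounded. Since $N(t_n)/z(t_n) \geq \eee^{-t/n}N(t)/z(t)$ for every $t \geq T$, we have $N(t_n)/z(t_n) \to \infty$, and so $t_n \to \infty$. It follows that, locally uniformly in $s \in \bR$,
\begin{equation}
\label{eq:tn}
\frac{N(t_n + s)}{N(t_n)} \leq \eee^{s/n}\,\frac{z(t_n + s)}{z(t_n)} \to 1, \qquad \frac{z(t_n + s)}{N(t_n)} \to 0.
\end{equation}

Set $g_{k,n}(s) := \varepsilon_k(t_n + s)/N(t_n)$. On any bounded interval and for large $n$, these functions are uniformly bounded in $H^1$, and by Lemma~\ref{lem:test} the functions $\la Z, g_{k,n}\ra$ are uniformly Lipschitz for each $Z \in H^3$. We apply the Arzel\`a-Ascoli theorem for $Z$ in a countable dense set. Along a subsequence,
\[
g_{k,n}(s) \rightharpoonup g_k(s) \quad\text{in } H^1, \qquad\text{for all } s \in \bR \text{ and } k \in \{1, 2\},
\]
where $g_k$ is weakly continuous, $\|g_k(s)\|_{H^1} \leq 1$ and $\la \partial_x Q, g_k(s)\ra = 0$. Integrating \eqref{eq:test} in time and passing to the limit, we see that $g_k$ solves \eqref{eq:lin}. Let $h_k \geq 0$ be the constant given by Proposition~\ref{prop:liouville}.

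Since $f'(Q)$ vanishes at infinity, the form $\int f'(Q)g^2\ud x$ is continuous along weakly convergent sequences in $H^1$. Thus \eqref{eq:energy} and \eqref{eq:tn} yield, for all $s$,
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\frac{\|\varepsilon(t_n + s)\|_{H^1}^2}{N(t_n)^2} = \int f'(Q)\big(g_1(s)^2 + g_2(s)^2\big)\ud x.
\end{equation}
For $s = 0$ the left hand side is $1$. Hence $g_1$ and $g_2$ are not both zero, and $h_1 + h_2 > 0$.

On the other hand, for any $\rho > 0$ the two intervals $(y_k - \rho, y_k + \rho)$ are eventually disjoint. By weak lower semicontinuity, the left hand side of \eqref{eq:limit} is at least $\sum_k\|g_k(s)\|_{H^1(-\rho,\rho)}^2$. Letting $\rho \to \infty$, we get $\sum_k\la Lg_k(s), g_k(s)\ra \leq 0$ for all $s$. So $h_1 + h_2 \leq 0$, a contradiction.
\end{proof}

\section{Modulation equations}
\label{sec:mod}
From now on we use freely that $\|\varepsilon\|_{H^1} + |y_1'| + |y_2'| \lesssim z$.

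\subsection{Definition of the momentum}
Fix a smooth function $\psi : \bR \to [0,1]$, equal to $0$ on $(-\infty, \frac 14]$ and to $1$ on $[\frac 12, \infty)$. We set
\[
w := u - R_1 = R_2 + \varepsilon, \qquad \phi := \psi\Big(\frac{x - y_1}{q}\Big), \qquad p := \frac{1}{2\mu}\Big(M(Q) - \int\phi\,w^2\ud x\Big).
\]
The function $1 - \phi$ and its derivatives vanish outside $I := (-\infty, y_1 + q/2]$, and
\begin{equation}
\label{eq:phi}
\|w\|_{H^1(I)} \lesssim z, \qquad |\partial_t\phi| + |\partial_x\phi| + |\partial_x^3\phi| \lesssim q^{-1}, \qquad \|\phi R_1\|_{L^2} + \|\phi R_1\|_{L^\infty} \to 0.
\end{equation}
In particular $\int\phi w^2\ud x = M(R_2 + \varepsilon) + O(z^2)$, so
\begin{equation}
\label{eq:p}
\mu p = -\la Q, \varepsilon_2\ra + O(z^2), \qquad |p| \lesssim z.
\end{equation}

\begin{lemma}
\label{lem:dq}
For every $\delta \in (0, 1]$ there exists a $C^1$ function $q_\delta = q + o(1)$ such that
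\[
q_\delta' = 2p + O(\delta z)
\]
for $t$ large, depending on $\delta$. The implicit constant is independent of $\delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:dense}, there is $Z \in C_c^\infty$ with $\|\partial_x Z - \wt Q\|_{H^1} \leq \delta$. Then $\la Z, \partial_x Q\ra = \mu + O(\delta)$ and $\|L\partial_x Z + Q\|_{H^{-1}} \lesssim \delta$. For large $t$, \eqref{eq:test} becomes
\[
\dd t\la Z, \varepsilon_k\ra = \mu y_k' + \la Q, \varepsilon_k\ra + O(\delta z).
\]
Thus $q_\delta := q - \mu^{-1}\la Z, \varepsilon_2 - \varepsilon_1\ra$ satisfies $q_\delta' = -\mu^{-1}\la Q, \varepsilon_2 - \varepsilon_1\ra + O(\delta z)$. We conclude by \eqref{eq:mass} and \eqref{eq:p}.
\end{proof}

\subsection{The interaction force}
\begin{lemma}
\label{lem:dp}
The function $p$ is of class $C^1$, and $p' = -(\sigma\kappa^2 + o(1))z^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:frame} and \eqref{eq:Qv},
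\[
\partial_t w + \partial_x^3 w = S := \partial_x\big(w - f(w) - G(R_1, w)\big) + y_1'\partial_x R_1.
\]
We use Kato's identity
\[
\frac 12\dd t\int\phi w^2\ud x = \int\Big(\frac 12(\partial_t\phi + \partial_x^3\phi)w^2 - \frac 32\partial_x\phi\,(\partial_x w)^2 + \phi wS\Big)\ud x.
\]
It follows by integration by parts when $w$ and $S$ are mollified in $x$. It persists in the limit because $w$ and $S$ are continuous in time with values in $H^1$ and $L^2$ respectively. Next,
\begin{align*}
\int\phi wS\ud x = {}&\int\partial_x\phi\,\Big(wf(w) - F(w) - \frac 12 w^2 + wG(R_1, w)\Big)\ud x \\
&+ y_1'\int\phi w\,\partial_x R_1\ud x + \int\phi\,\partial_x w\,G(R_1, w)\ud x.
\end{align*}
By \eqref{eq:phi}, in both formulas the terms containing a derivative of $\phi$ are $O(q^{-1}\|w\|_{H^1(I)}^2) = o(z^2)$. The term containing $y_1'$ is $O\big(z\|R_1R_2\|_{L^1} + z^2\|\phi R_1\|_{L^2}\big) = o(z^2)$. For the last term, \eqref{eq:cross} gives
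\[
\big|\partial_x w\,G(R_1, w) - \partial_x R_2\,G(R_1, R_2)\big| \lesssim |R_1R_2|\big(|\varepsilon| + |\partial_x\varepsilon|\big) + R_1|\varepsilon\,\partial_x\varepsilon|,
\]
so replacing $w$ by $R_2$ costs $O\big(z\|R_1R_2\|_{L^2} + z^2\|\phi R_1\|_{L^\infty}\big) = o(z^2)$. After translating by $y_2$, we are left with
\[
-\frac{\mu p'}{z^2} = \sigma\int\psi\Big(1 + \frac xq\Big)\,\partial_x Q(x)\,\frac{G\big(Q(x+q), \sigma Q(x)\big)}{z^2}\ud x + o(1).
\]
The quotient under the integral is uniformly bounded, by \eqref{eq:RR} and \eqref{eq:cross}. For fixed $x$ it tends to $k_0\eee^{-x}f'(Q(x))$, because $Q(x+q) \sim k_0\eee^{-x}z^2$ and $G(a,b)/a \to f'(b)$ as $a \to 0$. By dominated convergence and \eqref{eq:2k0}, the right hand side tends to $2\sigma k_0^2 = \sigma\mu\kappa^2$.
\end{proof}

\section{Integration of the reduced system}
\label{sec:ode}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
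Let $z_\delta := \eee^{-q_\delta/2}$, so that $z_\delta \sim z$. Both $z_\delta$ and $p$ tend to $0$. By \eqref{eq:p} and Lemmas~\ref{lem:dq} and~\ref{lem:dp},
\[
z_\delta' = -\big(p + O(\delta z)\big)z_\delta, \qquad p' = -\big(\sigma\kappa^2 + o(1)\big)z^2, \qquad |p| \lesssim z.
\]
Here and below, $t$ is large depending on $\delta$, but the constants do not depend on $\delta$.

Taking $\delta = 1$, we get $|z_1'| \lesssim z^2 \lesssim -\sigma p'$. Integration over $[t,\infty)$ gives $z \lesssim \sigma p$. In particular $\sigma p > 0$, and the first equation can be written as
\begin{equation}
\label{eq:dz}
z_\delta' = -\big(1 + O(\delta)\big)\,p\,z_\delta.
\end{equation}
For small $\delta$, it follows that $(z_\delta^2)'$ does not vanish and that
\[
\frac{(p^2)'}{(z_\delta^2)'} = \sigma\kappa^2 + O(\delta).
\]
By l'H\^opital's rule, in its form for upper and lower limits, every limit point of $p^2/z^2$ as $t \to \infty$ is $\sigma\kappa^2 + O(\delta)$. As $\delta$ is arbitrary, $p^2/z^2 \to \sigma\kappa^2$. Hence $\sigma = 1$ and $p \sim \kappa z$.

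Now \eqref{eq:dz} yields $(1/z_\delta)' = \kappa + O(\delta)$, so
\[
\limsup_{t\to\infty}\Big|\frac{1}{tz(t)} - \kappa\Big| \lesssim \delta.
\]
Letting $\delta \to 0$, we obtain $\eee^{q(t)/2} \sim \kappa t$, that is $q(t) - 2\log(\kappa t) \to 0$. By Lemma~\ref{lem:orth}, the same holds with $x_2 - x_1$ in place of $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL83}
H.~Berestycki and P.-L.~Lions.
Nonlinear scalar field equations, I. Existence of a ground state.
\emph{Arch. Rational Mech. Anal.}, 82:313--345, 1983.

\bibitem{BSS87}
J.~L.~Bona, P.~E.~Souganidis, and W.~A.~Strauss.
Stability and instability of solitary waves of Korteweg-de Vries type.
\emph{Proc. Roy. Soc. London Ser. A}, 411:395--412, 1987.

\bibitem{Combet11}
V.~Combet.
Multi-soliton solutions for the supercritical gKdV equations.
\emph{Comm. Partial Differential Equations}, 36:380--419, 2011.

\bibitem{CMM11}
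R.~C\^ote, Y.~Martel, and F.~Merle.
Construction of multi-soliton solutions for the $L^2$-supercritical gKdV and NLS equations.
\emph{Rev. Mat. Iberoam.}, 27:273--302, 2011.

\bibitem{FHR17}
L.~G.~Farah, J.~Holmer, and S.~Roudenko.
Instability of solitons -- revisited, II: the supercritical Zakharov-Kuznetsov equation.
arXiv:1711.03207.

\bibitem{GSS87}
M.~Grillakis, J.~Shatah, and W.~Strauss.
Stability theory of solitary waves in the presence of symmetry, I.
\emph{J. Funct. Anal.}, 74:160--197, 1987.

\bibitem{J25}
J.~Jendrej.
Dynamics of strongly interacting unstable two-solitons for generalized Korteweg-de Vries equations.
\emph{Ann. Inst. Fourier}, 75(5):1925--1985, 2025. arXiv:1802.06294.

\bibitem{JKL22}
J.~Jendrej, M.~Kowalczyk, and A.~Lawrie.
Dynamics of strongly interacting kink-antikink pairs for scalar fields on a line.
\emph{Duke Math. J.}, 171:3643--3705, 2022.

\bibitem{JL23}
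J.~Jendrej and A.~Lawrie.
Dynamics of kink clusters for scalar fields in dimension $1+1$.
arXiv:2303.11297.

\bibitem{Kato83}
T.~Kato.
On the Cauchy problem for the (generalized) Korteweg-de Vries equation.
In \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, pages 93--128. Academic Press, 1983.

\bibitem{KPV93}
C.~E.~Kenig, G.~Ponce, and L.~Vega.
Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle.
\emph{Comm. Pure Appl. Math.}, 46:527--620, 1993.

\bibitem{LY26}
Y.~Lan and X.~Yuan.
Construction of three-solitons with logarithmic distance for the mass-critical gKdV equations.
arXiv:2609.08085.

\bibitem{Martel05}
Y.~Martel.
Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations.
\emph{Amer. J. Math.}, 127:1103--1140, 2005.

\bibitem{MM01}
Y.~Martel and F.~Merle.
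Asymptotic stability of solitons for subcritical generalized KdV equations.
\emph{Arch. Ration. Mech. Anal.}, 157:219--254, 2001.

\bibitem{Nguyen17}
T.~V.~Nguyen.
Strongly interacting multi-solitons with logarithmic relative distance for the gKdV equation.
\emph{Nonlinearity}, 30:4614--4648, 2017.

\bibitem{PW92}
R.~L.~Pego and M.~I.~Weinstein.
Eigenvalues, and instabilities of solitary waves.
\emph{Philos. Trans. Roy. Soc. London Ser. A}, 340:47--94, 1992.

\bibitem{RS11}
P.~Rapha\"el and J.~Szeftel.
Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS.
\emph{J. Amer. Math. Soc.}, 24:471--546, 2011.

\bibitem{WO82}
M.~Wadati and K.~Ohkuma.
Multiple-pole solutions of the modified Korteweg-de Vries equation.
\emph{J. Phys. Soc. Japan}, 51:2029--2035, 1982.

\end{thebibliography}

\end{document}
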